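\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\D{\mathcal{D}}
\def\V{\mathcal{V}}
\def\one{{\bf 1}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Vertex bialgebras with noncentral group-like elements]
{Cocommutative vertex bialgebras with noncentral group-like elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B69, 16T10}
\keywords{Vertex bialgebra, vertex Lie algebra, group-like element, free vertex algebra.}

\begin{abstract}
We classify the cocommutative vertex bialgebras $V$ whose monoid $G(V)$ of group-like elements is a group. Their category is equivalent to the category of triples $(C,L,\phi)$, where $C$ is a vertex Lie algebra, $L$ is an abelian group and $\phi:L\to C$ is an integrable additive map. The vertex bialgebra attached to a triple is $\V_C\otimes\C[L]$ with explicit vertex operators. This removes the centrality hypothesis from a theorem of Han, Li and Xiao. With no hypothesis on $G(V)$, we prove that the connected components grade $V$ as a vertex algebra, that $V$ is the direct sum of one of the classified vertex bialgebras and an ideal, and that $V$ is a subquotient of a classified one built from a lattice. We also determine which modules can occur as components, and show that the tensor product description fails when $G(V)$ is not a group.
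\end{abstract}

\maketitle

\section{Introduction}

A vertex bialgebra is a vertex algebra with a coalgebra structure whose comultiplication and counit are vertex algebra morphisms. Li introduced this notion in \cite{L2} in order to form smash products, and it was later used to deform vertex algebras \cite{JKLT}. The basic example is the enveloping vertex algebra $\V_C$ of a vertex Lie algebra (Lie conformal algebra) $C$. Boyallian and Guzm\'an \cite{BG} and Han, Li and Xiao \cite{HLX} showed that there are no other connected cocommutative examples. This analogue of the Milnor--Moore theorem has been applied to Donaldson--Thomas invariants and cohomological Hall algebras \cite{DM,JKL}.

For Hopf algebras, the step beyond the connected case is the Cartier--Gabriel--Kostant theorem: a cocommutative Hopf algebra over $\C$ is the smash product of an enveloping algebra and a group algebra (see \cite{M}). The closest vertex analogue known to us is in \cite{HLX}. There it is shown that the group-like elements of a vertex bialgebra $V$ form an abelian monoid $G(V)$ and that the primitive elements form a vertex Lie algebra $P(V)$. For cocommutative $V$, the connected component $V_\one$ is $\V_{P(V)}$ and the other components $V_g$ are $V_\one$-modules. The whole structure of $V$ is determined in \cite[Theorem 4.19]{HLX} under two hypotheses: $G(V)$ is a group, and $G(V)$ is central in $V$. The classical counterpart of the second hypothesis is that the smash product is a tensor product.

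In this paper we remove the second hypothesis and find out what survives without the first. Following \cite{HLX}, call $V$ a \emph{vertex Hopf algebra} if $G(V)$ is a group. We prove that every cocommutative vertex Hopf algebra is $\V_{P(V)}\otimes\C[G(V)]$ as a coalgebra, with
\begin{align}\label{intro}
Y(u\otimes e^g,x)(v\otimes e^h)=E_g(x)\,Y\big(R_h(-x)u,x\big)R_g(x)v\otimes e^{gh}.
\end{align}
Here $\phi(g)=g^{-1}\D g\in P(V)$ and
$$
E_g(x)=\exp\Big(\sum_{n\ge1}\frac{\phi(g)_{-n}}{n}x^n\Big),\qquad
R_g(x)=x^{\phi(g)_0}\exp\Big(-\sum_{n\ge1}\frac{\phi(g)_n}{n}x^{-n}\Big).
$$
We also identify the additive maps $\phi$ that occur. They are those for which the elements $\phi(g)$ commute with each other, each $\phi(g)_0$ is diagonalizable with integer eigenvalues, and each $\phi(g)_n$ with $n\ge1$ is locally nilpotent. The outcome is an equivalence of categories (Theorem \ref{equivalence}).

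Up to signs, $R_g(x)$ is Li's operator $\Delta(\phi(g),x)$ from \cite{L1}, and (\ref{intro}) is the formula by which Dong, Li and Mason \cite[Section 3]{DLM} extend a vertex operator algebra by simple currents attached to weight one vectors. Our main point is the converse: this formula and the conditions on $\phi$ are forced. In \cite{HLX} the components are identified by means of $g_{-1}$, which is in general not a coalgebra morphism when $g$ is not central. We use instead the constant middle factor $T_g$ in a factorization $Y(g,x)=E_g(x)T_gR_g(x)$. The argument needs no grading and no cocommutativity, and it describes the components at the invertible group-like elements of any vertex bialgebra (Theorem \ref{main}).

Now let $V$ be cocommutative with $G(V)$ arbitrary. We show that $V=\bigoplus_gV_g$ is a vertex algebra grading (Proposition \ref{grading}), so that $V$ is the direct sum of a vertex Hopf algebra and an ideal. We then prove that $V$ is a quotient of a vertex subbialgebra of a vertex Hopf algebra of the form (\ref{intro}), built from an even lattice and an isotropic sublattice (Theorem \ref{subquotient}). Thus the cocommutative vertex bialgebras are exactly the subquotients of the classified ones. The proof combines a universal property of our construction with Roitman's embedding of free vertex algebras in lattice vertex algebras \cite{R}.

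We do not give a list up to isomorphism when $G(V)$ is not a group, and no description in terms of $P(V)$, $G(V)$ and $\phi$ exists in that case. Already for $P(V)=0$ and $G(V)\simeq\N$, a component can be any connected cocommutative coalgebra (Proposition \ref{realization}). Moreover, (\ref{intro}) can fail for every $\phi$ even if $V\simeq\V_{P(V)}\otimes\C[G(V)]$ as a coalgebra (Example \ref{counter}).

Section 2 collects the results that we quote. Section 3 constructs the vertex bialgebras $\V(C,L,\phi)$. Section 4 contains the structure theorem and the classification, and Section 5 treats arbitrary monoids of group-like elements.

The ground field is $\C$, and $\N$ is the set of nonnegative integers. A binomial $(x_1+x_2)^n$ is expanded in nonnegative powers of its second variable.

\section{Preliminaries}

Our references are \cite{M,Sw} for coalgebras, \cite{LL} for vertex algebras, and \cite{Kac,P} for vertex Lie algebras.

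For a coalgebra $M$, let $G(M)$ be the set of elements $g$ with $\Delta g=g\otimes g$ and $\varepsilon(g)=1$. A coalgebra is \emph{connected} if its coradical is one-dimensional. It then has a unique group-like element $g$, and we set $P(M)=\{u\mid\Delta u=u\otimes g+g\otimes u\}$. Tensor products and homomorphic images of connected coalgebras are connected.

For any $M$ and $g\in G(M)$, the \emph{component} $M_g$ is the largest connected subcoalgebra containing $g$. In terms of the dual algebra $M^*$,
\begin{align}\label{component}
M_g=\bigcup_{k\ge1}(\mathfrak m_g^k)^\perp,\qquad\text{where }\ \mathfrak m_g=\{f\in M^*\mid f(g)=0\}.
\end{align}
The sum of the components is direct, and it is all of $M$ if $M$ is cocommutative. A coalgebra morphism $f:M\to M'$ sends $M_g$ into $M'_{f(g)}$.

We need the cofree connected cocommutative coalgebra \cite[Chapter XII]{Sw}.

\begin{prop}\label{cofree}
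For a vector space $U$ there exist a connected cocommutative coalgebra $\mathcal B(U)$ and a linear map $p:\mathcal B(U)\to U$, bijective on $P(\mathcal B(U))$, with the following property. For every connected cocommutative coalgebra $K$, composition with $p$ is a bijection from the coalgebra morphisms $K\to\mathcal B(U)$ to the linear maps $K\to U$ that vanish on the group-like element.
\end{prop}

Let $V$ be a vertex algebra with vacuum $\one$. Write $Y(a,x)=\sum_na_nx^{-n-1}$ and $\D a=a_{-2}\one$, and set
$$Y^+(a,x)=\sum_{n<0}a_nx^{-n-1},\qquad Y^-(a,x)=\sum_{n\ge0}a_nx^{-n-1}.$$
The commutator formula $[a_n,Y(u,x)]=\sum_{j\ge0}\binom njx^{n-j}Y(a_ju,x)$ amounts to
\begin{align}
[Y^-(a,z),Y(u,x)]&=Y(Y^-(a,z-x)u,x),\label{com-}\\
[Y^+(a,z),Y(u,x)]&=-Y(Y^-(a,-x+z)u,x).\label{com+}
\end{align}
In the definition of a vertex algebra, the Jacobi identity may be replaced by locality together with the existence of an operator $d$ such that $d\one=0$ and $[d,Y(u,x)]=\frac{d}{dx}Y(u,x)$ (see \cite[Section 3.5]{LL}).

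A vertex subalgebra $A$ of $V$ is \emph{commutative} if $a_nb=0$ for $a,b\in A$, $n\ge0$. Then $A$ is a commutative associative algebra under $ab=a_{-1}b$, with derivation $\D$. The operators $a_n$ for $a\in A$, $n\in\Z$ commute on $V$, and $Y(ab,x)=Y(a,x)Y(b,x)$ on $V$. We denote the group of units of $A$ by $A^\times$.

Every vertex algebra is a vertex Lie algebra under the products $a_nb$, $n\ge0$. The enveloping vertex algebra $\V_C$ of a vertex Lie algebra $C$ contains $C$ and is generated by it. Every vertex Lie algebra morphism from $C$ to a vertex algebra extends uniquely to $\V_C$ \cite{P}. For a vertex bialgebra $V$ put $P(V)=\{a\mid\Delta a=a\otimes\one+\one\otimes a\}\subset V_\one$. The next two statements are taken from \cite{HLX}.

\begin{prop}[{\cite[Corollary 2.17, Proposition 3.9]{HLX}}]\label{VC}
$\V_C$ is a connected cocommutative vertex bialgebra with $P(\V_C)=C$. A coalgebra morphism from $\V_C$ to a connected cocommutative coalgebra $M$ is injective (resp.\ bijective) if its restriction $C\to P(M)$ is.
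\end{prop}

\begin{theo}[{\cite[Propositions 4.1 and 4.8, Lemma 4.5, Theorem 4.13]{HLX}}]\label{HLX}
Let $V$ be a vertex bialgebra. The vertex subalgebra $\langle G(V)\rangle$ generated by $G(V)$ is a commutative vertex subbialgebra, $G(V)$ is a multiplicative submonoid of it, and $P(V)$ is a vertex Lie subalgebra of $V$. If $V$ is cocommutative, the canonical map $\V_{P(V)}\to V$ is a vertex bialgebra isomorphism onto $V_\one$.
\end{theo}

Finally, let $S$ be a set and $N:S\times S\to2\N$ a symmetric function. The \emph{free vertex algebra} $F_N(S)$ is generated by $S$ and has the following property: a map $\iota$ from $S$ to a vertex algebra extends to a morphism on $F_N(S)$ if and only if $\iota(b)_n\iota(c)=0$ for $b,c\in S$, $n\ge N(b,c)$.

Let $\Lambda$ be the free abelian group on $S$ with the bilinear form $(b|c)=-N(b,c)$. It may be degenerate and of infinite rank. All values of the form are even, so the lattice vertex algebra $V_\Lambda$ can be formed with the trivial cocycle. Its standard vectors $v_\lambda$, $\lambda\in\Lambda$, satisfy $v_0=\one$ and
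\begin{align}\label{lattice}
Y(v_\lambda,x)v_\mu\in x^{(\lambda|\mu)}\big(v_{\lambda+\mu}+xV_\Lambda[[x]]\big).
\end{align}

\begin{theo}[{\cite[Theorem 2]{R}}]\label{Roitman}
The vertex algebra morphism $F_N(S)\to V_\Lambda$ that sends $b\in S$ to $v_b$ is injective.
\end{theo}

\section{Vertex bialgebras associated to integrable triples}

In this section we construct the examples. The vertex operators are those of \cite{DLM}. Since our vertex algebras have no conformal vector or grading, we give the proofs.

\begin{defi}
Let $U$ be a vertex algebra or a vertex Lie algebra, and let $a\in U$ satisfy $a_na=0$ for $n\ge0$. A vector $u\in U$ is \emph{$a$-integrable} if it is a sum of eigenvectors of $a_0$ with integer eigenvalues and, for each $n\ge1$, is annihilated by a power of $a_n$. The element $a$ is \emph{integrable} if every vector of $U$ is $a$-integrable.

Let $L$ be an abelian monoid. A map $\phi:L\to U$ is \emph{integrable} if it is a homomorphism to $(U,+)$, if $\phi(\alpha)_n\phi(\beta)=0$ for $\alpha,\beta\in L$, $n\ge0$, and if every $\phi(\alpha)$ is integrable.
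\end{defi}

The operators $a_n$ commute, and $a_nu=0$ for large $n$. Hence an $a$-integrable vector generates a finite-dimensional space under the $a_n$ with $n\ge0$. On this space the $a_n$ with $n\ge1$ are nilpotent, and almost all of them vanish. For an integrable element $a$ of a vertex algebra $U$ we can therefore define
\begin{align*}
E(a,x)&=\exp\Big(\sum_{n\ge1}\frac{a_{-n}}nx^n\Big):\ U\to U[[x]],\\
R(a,x)&=x^{a_0}\exp\Big(-\sum_{n\ge1}\frac{a_n}nx^{-n}\Big):\ U\to U[x,x^{-1}].
\end{align*}
They extend to automorphisms of $U[[x]]$ and of $U[x,x^{-1}]$, with inverses $E(-a,x)$ and $R(-a,x)$. The following identities are versions of those in \cite{L1,DLM}.

\begin{lemm}\label{ER}
Let $a$ be an integrable element of a vertex algebra $U$. Write $E(x)=E(a,x)$ and $R(x)=R(a,x)$. Then for $u\in U$,
\begin{gather}
E'(x)=Y^+(a,x)E(x),\qquad R'(x)=Y^-(a,x)R(x),\label{der}\\
[\D,E(x)]=E'(x)-a_{-1}E(x),\qquad[\D,R(x)]=R'(x),\label{Dbr}\\
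R(z)Y(u,x)=Y(R(z-x)u,x)R(z),\label{RY}\\
Y(R(-x)u,x)E(z)=E(z)Y(R(-x+z)u,x).\label{YE}
\end{gather}
If $U$ is a vertex bialgebra and $a\in P(U)$, then $X=E(x)$ and $X=R(x)$ satisfy
\begin{align}\label{gl}
\Delta X=(X\otimes X)\Delta,\qquad\varepsilon X=\varepsilon.
\end{align}
\end{lemm}

\begin{proof}
Since the $a_n$ commute and $[\D,a_n]=-na_{n-1}$, the definitions give (\ref{der}) and (\ref{Dbr}).

For (\ref{RY}), take $u,v\in U$ with $a_0u=pu$ and $a_0v=qv$, and consider
$$Z=R(z)^{-1}Y(R(z-x)u,x)R(z)v\ \in U[z,z^{-1}]((x)).$$
By (\ref{com-}) and (\ref{der}) we have $\partial_zZ=0$. Write $R(z)=z^{a_0}Q(z)$. As $a_0$ is a derivation of $U$ commuting with $Q(z)$,
$$Z=(1-x/z)^p\,Q(z)^{-1}Y(Q(z-x)u,x)Q(z)v.$$
Only nonpositive powers of $z$ occur in each factor, and the coefficient of $z^0$ is $Y(u,x)v$. Thus $Z=Y(u,x)v$.

By (\ref{com+}) and (\ref{der}), the series $E(z)Y(R(-x+z)u,x)E(z)^{-1}v\in U((x))[[z]]$ also has zero $z$-derivative. Putting $z=0$ gives (\ref{YE}).

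If $a$ is primitive, then $\Delta a_n=(a_n\otimes1+1\otimes a_n)\Delta$ and $\varepsilon a_n=0$ for all $n$. This gives (\ref{gl}).
\end{proof}

For an integrable map $\phi$ we write $E_\alpha(x)=E(\phi(\alpha),x)$ and $R_\alpha(x)=R(\phi(\alpha),x)$. All these operators commute with each other, and they are multiplicative in $\alpha$. The standard basis of $\C[L]$ is denoted by $\{e^\alpha\}$.

\begin{theo}\label{construction}
Let $U$ be a vertex algebra, $L$ an abelian monoid and $\phi:L\to U$ an integrable map. The formula
\begin{align}\label{product}
Y(u\otimes e^\alpha,x)(v\otimes e^\beta)=E_\alpha(x)Y(R_\beta(-x)u,x)R_\alpha(x)v\otimes e^{\alpha+\beta}
\end{align}
makes $U\otimes\C[L]$ a vertex algebra, denoted by $U\otimes_\phi\C[L]$, with vacuum $\one\otimes e^0$ and
\begin{align}\label{newD}
\D(u\otimes e^\alpha)=(\D u+\phi(\alpha)_{-1}u)\otimes e^\alpha.
\end{align}
If $U$ is a vertex bialgebra and $\phi(L)\subset P(U)$, then $U\otimes_\phi\C[L]$ is a vertex bialgebra for the tensor product coalgebra structure.
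\end{theo}

\begin{proof}
Each instance of the axioms involves finitely many elements of $L$, so we may assume that $L$ is finitely generated. The truncation, vacuum and creation properties follow from $R_\alpha(x)U\subset U[x,x^{-1}]$, $R_\alpha(x)\one=\one$ and $E_\alpha(0)=1$.

Put $a=\phi(\alpha)$ and $b=\phi(\beta)$. By (\ref{com+}) at $z=0$ and (\ref{der}),
$$[\D+b_{-1},Y(R_\beta(-x)u,x)]=\frac d{dx}\big(Y(R_\beta(-x)u,x)\big).$$
Together with (\ref{Dbr}), this shows that $X(x)=E_\alpha(x)Y(R_\beta(-x)u,x)R_\alpha(x)$ satisfies
$$(\D+a_{-1}+b_{-1})X(x)-X(x)(\D+b_{-1})=X'(x).$$
So the operator on the right of (\ref{newD}), which kills the vacuum, has the required bracket with all vertex operators.

It remains to check locality. By (\ref{RY}) and (\ref{YE}),
\begin{align*}
&Y(u\otimes e^\alpha,x_1)Y(v\otimes e^\beta,x_2)(w\otimes e^\gamma)\\
&\quad=E_\alpha(x_1)E_\beta(x_2)\,Y\big(R_\beta(-x_1+x_2)R_\gamma(-x_1)u,x_1\big)\\
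&\qquad\quad\cdot Y\big(R_\alpha(x_1-x_2)R_\gamma(-x_2)v,x_2\big)R_\alpha(x_1)R_\beta(x_2)w\otimes e^{\alpha+\beta+\gamma}.
\end{align*}
The product in the other order differs only in the order of the two vertex operators of $U$ and in the expansion of the powers of $x_1-x_2$. As $L$ is finitely generated, $u$ and $v$ lie in a finite-dimensional space $K$ stable under all $\phi(\delta)_n$ with $\delta\in L$, $n\ge0$. Choose $k\ge0$ such that $x^kR_\alpha(x)$ and $x^kR_\beta(x)$ map $K$ into $K[x]$ and
$$(x_1-x_2)^k[Y(u',x_1),Y(v',x_2)]=0\quad\text{for }u',v'\in K.$$
The two products agree after multiplication by $(x_1-x_2)^{3k}$, and $k$ does not depend on $w$ or $\gamma$. This proves locality.

The last assertion follows by applying $\Delta$ and $\varepsilon$ to (\ref{product}) and using (\ref{gl}).
\end{proof}

If $\phi(L)$ is central in $U$, then $R_\alpha(x)=1$ and we recover \cite[Theorem 4.20]{HLX}. The next lemma allows us to check integrability on generators.

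\begin{lemm}\label{generators}
Let $U$ be a vertex algebra and let $a\in U$ satisfy $a_na=0$ for $n\ge0$. The $a$-integrable vectors form a vertex subalgebra of $U$.
\end{lemm}

\begin{proof}
They form a subspace containing $\one$. Let $u,v$ be $a$-integrable. As $a_0$ is a derivation, each $u_mv$ is a sum of eigenvectors of $a_0$ with integer eigenvalues.

Fix $n\ge1$, and let $K$ be the finite-dimensional space generated by $u$ under the $a_j$, $j\ge0$. The operator $Q=\sum_{j=1}^n\binom njx^{n-j}a_j$ on $K[x]$ satisfies $Q^r=0$ for some $r$. Hence $(x^na_0+Q)^ku\in x^{n(k-r)}K[x]$. By the commutator formula,
$$a_n^kY(u,x)v=\sum_{i=0}^k\binom kiY\big((x^na_0+Q)^{k-i}u,x\big)a_n^iv.$$
Since $a_n^iv=0$ for large $i$, the order in $x$ of the right side tends to infinity with $k$. So each $u_mv$ is annihilated by a power of $a_n$.
\end{proof}

\begin{defi}
An \emph{integrable triple} $(C,L,\phi)$ consists of a vertex Lie algebra $C$, an abelian monoid $L$ and an integrable map $\phi:L\to C$. A \emph{morphism} to $(C',L',\phi')$ is a pair of morphisms $f:C\to C'$, $\lambda:L\to L'$ with $f\phi=\phi'\lambda$.
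\end{defi}

By Lemma \ref{generators}, such a map $\phi$ is also integrable as a map to $\V_C$. Theorem \ref{construction} and Proposition \ref{VC} now give:

\begin{coro}\label{triple}
For an integrable triple $(C,L,\phi)$,
$$\V(C,L,\phi):=\V_C\otimes_\phi\C[L]$$
is a cocommutative vertex bialgebra with components $\V_C\otimes e^\alpha$. Its primitive elements form the vertex Lie algebra $C$, and its group-like elements $\one\otimes e^\alpha$ form a monoid isomorphic to $L$. For $g=\one\otimes e^\alpha$ we have
\begin{align}\label{logder}
\phi(\alpha)_{-1}g=\D g,\qquad\phi(\alpha)_ng=0\quad\text{for }n\ge0.
\end{align}
\end{coro}

\section{Structure of cocommutative vertex Hopf algebras}

We now prove the converse of Corollary \ref{triple} for groups. The first step concerns the product of two components and holds for all vertex bialgebras.

\begin{prop}\label{grading}
Let $V$ be a vertex bialgebra and $g,h\in G(V)$. Then $u_nv\in V_{gh}$ for $u\in V_g$, $v\in V_h$, $n\in\Z$. In particular, $\bigoplus_{g\in M}V_g$ is a vertex subbialgebra for every submonoid $M$ of $G(V)$.
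\end{prop}

\begin{proof}
Choose finite-dimensional subcoalgebras $K\subset V_g$ containing $u,g$ and $K'\subset V_h$ containing $v,h$. Since $K\otimes K'$ is connected, its dual algebra is $B=\C\oplus J$, where the ideal $J=(g\otimes h)^\perp$ satisfies $J^r=0$ for some $r$. Define
$$\theta:V^*\to B((x)),\qquad\theta(f)(w\otimes w')=f(Y(w,x)w').$$
This is an algebra morphism, because $\Delta$ and $\varepsilon$ are vertex algebra morphisms. As $K$ and $K'$ are finite-dimensional, its image lies in $x^{-N}B[[x]]$ for some $N\ge0$.

By Theorem \ref{HLX} we have $Y(g,x)h\in gh+xV[[x]]$, and so
$$\theta(\mathfrak m_{gh})\subset x\C[[x]]+x^{-N}J[[x]].$$
In the expansion of a product of $k$ such series, a nonzero term has fewer than $r$ factors from the second summand. Therefore $\theta(\mathfrak m_{gh}^k)\subset x^{k-r(N+1)}B[[x]]$. For fixed $n$, it follows that $\mathfrak m_{gh}^k$ annihilates $u_nv$ when $k$ is large. Now use (\ref{component}).
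\end{proof}

The next lemma is part of the known description of the units of a Laurent series ring (cf.\ \cite{CC}).

\begin{lemm}\label{units}
Let $B$ be a commutative $\C$-algebra and $f$ a unit of $B((x))$. Write $f'/f=\sum_nb_nx^{-n-1}$. Then $b_n$ is nilpotent for $n\ge1$, and $\prod_{k=-N}^N(b_0-k)=0$ for some $N\in\N$.
\end{lemm}

\begin{proof}
Choose $N$ with $f,f^{-1}\in x^{-N}B[[x]]$. For a prime ideal $\mathfrak p$, let $\nu(\mathfrak p)$ be the order of $f$ in $(B/\mathfrak p)((x))$. The order of $f^{-1}$ is $-\nu(\mathfrak p)$, so $|\nu|\le N$. An upper bound on the order of $f$, or of $f^{-1}$, is an open condition on $\mathfrak p$. Hence $\nu$ is locally constant on ${\rm Spec}\,B$. After writing $B$ as a finite product, we may assume that $\nu$ has constant value $k$.

The coefficient of $x^k$ in $f$ is then a unit, and the finitely many lower coefficients generate a nilpotent ideal $I$. So $f=x^kp(1+q)$ with $p\in B[[x]]^\times$ and $q\in I((x))$. The series $\log(1+q)$ is a finite sum lying in $I((x))$, and
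$$f'/f=kx^{-1}+p'/p+(\log(1+q))'.$$
Thus $b_0=k$ and $b_n\in I$ for $n\ge1$.
\end{proof}

We apply this to vertex operators. The device of removing the exponential factors from a vertex operator goes back to \cite{LW}; see also \cite{LX}.

\begin{prop}\label{factorization}
Let $V$ be a vertex algebra and $A$ a commutative vertex subalgebra. Then the map
$$\phi:A^\times\to V,\qquad\phi(g)=g^{-1}\D g,$$
is integrable. There is a group homomorphism $g\mapsto T_g$ from $A^\times$ to ${\rm GL}(V)$ such that
\begin{align}\label{ETR}
Y(g,x)=E_g(x)T_gR_g(x)\qquad\text{and}\qquad T_gb=gb\quad\text{for }b\in A.
\end{align}
Furthermore, the map
$$\mu:V\otimes_\phi\C[A^\times]\to V,\qquad v\otimes e^g\mapsto T_gv,$$
is a vertex algebra morphism.
\end{prop}

\begin{proof}
The map $\phi$ takes values in $A$, and $\phi(gh)=\phi(g)+\phi(h)$ by the Leibniz rule. Let $\mathcal A\subset{\rm End}\,V$ be the commutative algebra generated by the $b_n$ with $b\in A$, $n\in\Z$. Fix $v\in V$ and put $B=\mathcal A/{\rm Ann}(v)$. Then $b\mapsto Y(b,x)$ is a ring morphism $A\to B((x))$ that turns $\D$ into $d/dx$. For $g\in A^\times$, the series $Y(g,x)$ is therefore a unit of $B((x))$ with logarithmic derivative $Y(\phi(g),x)$. By Lemma \ref{units}, $v$ is $\phi(g)$-integrable. Hence $\phi$ is integrable.

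Define $T_g=E_g(x)^{-1}Y(g,x)R_g(x)^{-1}$, a linear map $V\to V((x))$. On $\mathcal Av$ the eigenprojections of $\phi(g)_0$ are polynomials in $\phi(g)_0$. So the three factors of $T_g$ act on $\mathcal Av$ as units of $B((x))$, each multiplicative in $g$. By (\ref{der}) their product has zero derivative, so it lies in $B^\times$. It follows that $T_g$ maps $V$ to $V$ and commutes with $\mathcal A$, and that $T_gT_h=T_{gh}$ and $T_\one=1$. For $b\in A$ we have $R_g(x)b=b$, and putting $x=0$ gives $T_gb=gb$. This proves (\ref{ETR}).

Fix $g$, omit it from the notation, and put $a=\phi(g)$. We claim that
\begin{align}\label{YT}
Y(u,x)T=TY(R(-x)u,x)\quad\text{for }u\in V.
\end{align}
By (\ref{RY}), and by (\ref{YE}) applied to the coefficients of $R(-x)^{-1}u$,
\begin{align*}
Y(g,z)Y(u,x)&=E(z)\,T\,Y\big(R(z-x)u,x\big)\,R(z),\\
Y(u,x)Y(g,z)&=E(z)\,Y\big(R(-x)^{-1}R(-x+z)u,x\big)\,T\,R(z).
\end{align*}
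Choose $k\ge0$ such that $(z-x)^k[Y(g,z),Y(u,x)]=0$ and $p(y):=y^kR(y)u$ lies in $V[y]$. After multiplication by $(z-x)^k$ the two right sides are equal, and they map $V$ into $V[[x,z]][x^{-1},z^{-1}]$. Cancelling $E(z)$ and $R(z)$, we get
$$TY(p(z-x),x)=Y\big(R(-x)^{-1}p(z-x),x\big)T.$$
Both sides are polynomial in $z$. Putting $z=0$ and dividing by $(-x)^k$ gives (\ref{YT}).

Next, $[\D,Y(g,x)]=\frac d{dx}Y(g,x)$ and (\ref{Dbr}) give $[\D,T]=a_{-1}T$. Consequently $X(x)=E(x)Te^{x\D}$ satisfies $X'=\D X$ and $X(0)=T$, so that $X(x)=e^{x\D}T$. Using skew-symmetry twice and (\ref{YT}), we obtain
\begin{align*}
Y(Tu,x)v&=e^{x\D}Y(v,-x)Tu=E(x)Te^{x\D}Y(R(x)v,-x)u\\
&=E(x)TY(u,x)R(x)v.
\end{align*}
Combining this with (\ref{YT}) for a second unit $h$, we get
$$Y(T_gu,x)T_hv=T_{gh}E_g(x)Y(R_h(-x)u,x)R_g(x)v.$$
By (\ref{product}), this says that $\mu$ is a vertex algebra morphism.
\end{proof}

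We can now prove the structure theorem. Let $G^\times(V)$ denote the group of units of the monoid $G(V)$.

\begin{theo}\label{main}
Let $V$ be any vertex bialgebra.
\begin{enumerate}
\item The map $\phi(g)=g^{-1}\D g$ from $G^\times(V)$ to $V$ is integrable and takes values in $P(V)$.
\item For $g\in G^\times(V)$, the operator $T_g$ is a coalgebra automorphism of $V$, and $T_gV_h=V_{gh}$ for all $h\in G(V)$.
\item The map $v\otimes e^g\mapsto T_gv$ is a vertex bialgebra isomorphism
$$V_\one\otimes_\phi\C[G^\times(V)]\ \simeq\bigoplus_{g\in G^\times(V)}V_g.$$
\item If $V$ is cocommutative, then $V$ is the direct sum of a vertex subbialgebra isomorphic to $\V(P(V),G^\times(V),\phi)$ and of $I=\bigoplus_{g\notin G^\times(V)}V_g$, which is an ideal and a subcoalgebra.
\end{enumerate}
\end{theo}

\begin{proof}
Apply Proposition \ref{factorization} to $A=\langle G(V)\rangle$. In the commutative algebra $A\otimes A$ we have
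$$\Delta\phi(g)=(g^{-1}\otimes g^{-1})(\D g\otimes g+g\otimes\D g)=\phi(g)\otimes\one+\one\otimes\phi(g).$$
This proves (1).

The operator $Y(g,x)$ satisfies (\ref{gl}) because $g$ is group-like, and $E_g(x)^{-1}$ and $R_g(x)^{-1}$ satisfy it by Lemma \ref{ER}. Hence so does $T_g$, which is therefore a coalgebra automorphism. As $T_gh=gh$, it maps $V_h$ onto $V_{gh}$. This proves (2).

By Proposition \ref{grading}, $V_\one$ is a vertex subbialgebra, and it contains $P(V)$. So the left side of (3) is defined. The map in (3) is a coalgebra isomorphism by (2), and it is a restriction of the vertex algebra morphism $\mu$.

Finally, (4) follows from (3), Theorem \ref{HLX} and Proposition \ref{grading}, since the nonunits of an abelian monoid form an ideal.
\end{proof}

Together with Section 3, this gives the classification.

\begin{theo}\label{equivalence}
The functors
$$V\mapsto(P(V),G(V),\phi)\qquad\text{and}\qquad(C,L,\phi)\mapsto\V(C,L,\phi)$$
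are mutually quasi-inverse equivalences between the category of cocommutative vertex Hopf algebras and the category of integrable triples in which $L$ is a group.
\end{theo}

\begin{proof}
The first triple is integrable by Theorem \ref{main}(1). A vertex bialgebra morphism $F$ satisfies $F\phi(g)=\phi(Fg)$, so it restricts to a morphism of triples. Conversely, a morphism of triples $(f,\lambda)$ induces the map $\V_f\otimes\C[\lambda]$, which respects (\ref{product}) and the coalgebra structures. So both assignments are functors.

Theorem \ref{main}(4) gives an isomorphism $\V(P(V),G(V),\phi)\simeq V$. It is natural, since $FT_g=T_{Fg}F$ by (\ref{ETR}). By Corollary \ref{triple}, the triple of $\V(C,L,\phi)$ is naturally isomorphic to $(C,L,\phi)$.
\end{proof}

\begin{remark}\label{central}
In a cocommutative vertex Hopf algebra $V$, the group $G(V)$ is central if and only if $\phi(g)_nP(V)=0$ for all $g$ and all $n\ge0$. Indeed, if $G(V)$ is central, so is $\phi(G(V))\subset\langle G(V)\rangle$. Conversely, the condition gives $R_g(x)=1$ on $\V_{P(V)}$, so $Y(g,x)$ has no negative powers of $x$ by (\ref{product}). This is the case treated in \cite[Theorem 4.19]{HLX}.
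\end{remark}

\begin{exa}\label{current}
Let $\mathfrak g$ be a finite-dimensional Lie algebra and let ${\rm Cur}\,\mathfrak g=\C[\D]\otimes\mathfrak g$, where $b_0c=[b,c]$ and $b_nc=0$ for $b,c\in\mathfrak g$, $n\ge1$. Take $a=\sum_k\D^ka^{(k)}$ with $a^{(k)}\in\mathfrak g$. Then
$$\sum_{n\ge0}\frac{t^n}{n!}a_na=\sum_{k,l}(-t)^k(t+\D)^l[a^{(k)},a^{(l)}],$$
and $a_n$ acts on $\mathfrak g$ as $(-1)^nn!\,{\rm ad}\,a^{(n)}$. By Lemma \ref{generators}, $a$ is integrable if and only if the $a^{(k)}$ commute, ${\rm ad}\,a^{(0)}$ is diagonalizable with integer eigenvalues, and ${\rm ad}\,a^{(k)}$ is nilpotent for $k\ge1$.

Taking $\phi(1)=a$, we obtain all cocommutative vertex Hopf algebras with $P(V)={\rm Cur}\,\mathfrak g$ and $G(V)\simeq\Z$. If $\mathfrak g$ is semisimple, then $G(V)$ is central only for $a=0$.
\end{exa}

\section{Cocommutative vertex bialgebras as subquotients}

In this section $G(V)$ is an arbitrary abelian monoid. We start with a universal property. It is a vertex counterpart of the classical fact that the cofree coalgebra on an algebra is a bialgebra (cf.\ \cite{Sw}).

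Let $U$ be a nonzero vertex algebra, $A$ a commutative vertex subalgebra and $L$ a subgroup of $A^\times$. Regard $U$ as a vertex Lie algebra and put $\phi(\gamma)=\gamma^{-1}\D\gamma$. By Proposition \ref{factorization}, $(U,L,\phi)$ is an integrable triple. Let $\pi_0:\V_U\to U$ be the vertex algebra morphism extending the identity of $U$. Then $\pi=\mu\circ(\pi_0\otimes1)$ is a vertex algebra morphism
$$\pi:\V(U,L,\phi)\to U,\qquad v\otimes e^\gamma\mapsto T_\gamma\pi_0(v).$$

\begin{prop}\label{lifting}
Let $V$ be a cocommutative vertex bialgebra and $f:V\to U$ a vertex algebra morphism with $f(G(V))\subset L$. There is a unique vertex bialgebra morphism $\tilde f:V\to\V(U,L,\phi)$ such that $\pi\tilde f=f$.
\end{prop}

\begin{proof}
Put $H=\V(U,L,\phi)$. The linear map $\pi_0-\varepsilon(\cdot)\one:\V_U\to U$ kills the vacuum and is the identity on $P(\V_U)=U$. By Propositions \ref{cofree} and \ref{VC}, it induces a coalgebra isomorphism $\V_U\simeq\mathcal B(U)$.

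Let $g\in G(V)$ and $\gamma=f(g)$. The map $T_\gamma^{-1}f-\varepsilon(\cdot)\one:V_g\to U$ kills $g$. By Proposition \ref{cofree}, there is thus a unique coalgebra morphism $V_g\to\V_U\otimes e^\gamma$ whose composite with $\pi$ is $f|_{V_g}$. Since $\pi(\one\otimes e^\delta)=\delta$ for $\delta\in L$, no lift of $f|_{V_g}$ can land in another component. So there is a unique coalgebra morphism $\tilde f:V\to H$ with $\pi\tilde f=f$, and it preserves the vacuum.

For $k\ge0$ let $\Delta^{(k)}$ be the iterated comultiplication with $k$ tensor factors, where $\Delta^{(0)}=\varepsilon$. The maps $\pi^{(k)}=\pi^{\otimes k}\Delta^{(k)}:H\to U^{\otimes k}$ are vertex algebra morphisms. We claim that $J=\bigcap_k\ker\pi^{(k)}$ is zero. The space $J$ is the annihilator of the subalgebra of $H^*$ generated by $\pi^*(U^*)$, so it is a coideal. The map $\pi$ factors through the coalgebra morphism $q:H\to H/J$. As $\pi$ is injective on $G(H)$, the map $q$ sends distinct components into distinct components. As $\pi$ is injective on $P(\V_U)\otimes e^\gamma$, Proposition \ref{VC} shows that $q$ is injective on each component. Hence $J=0$.

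Now $\pi^{(k)}\tilde f=f^{\otimes k}\Delta^{(k)}$ is a vertex algebra morphism for every $k$. Therefore $\tilde f(u_nv)-\tilde f(u)_n\tilde f(v)\in J=0$ for $u,v\in V$, $n\in\Z$.
\end{proof}

If $f$ is injective, so is $\tilde f$. We obtain:

\begin{coro}
A cocommutative vertex bialgebra $V$ embeds as a vertex bialgebra in a cocommutative vertex Hopf algebra if and only if there is an injective vertex algebra morphism $V\to U$ that sends $G(V)$ into the group of units of a commutative vertex subalgebra of $U$.
\end{coro}

Next we show that every $V$ is covered by a free vertex algebra in a way that is compatible with the comultiplication.

\begin{lemm}\label{cover}
Let $V$ be a cocommutative vertex bialgebra. There exist a basis $S\supset G(V)$ of $V$, a symmetric function $N:S\times S\to2\N$ vanishing on $G(V)\times G(V)$, and a cocommutative vertex bialgebra structure on $F=F_N(S)$ such that:
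\begin{enumerate}
\item the identity of $S$ extends to a surjective vertex bialgebra morphism $F\to V$;
\item the monoid $G(F)$ is generated by the subset $G(V)$ of $S$.
\end{enumerate}
\end{lemm}

\begin{proof}
For each $g\in G(V)$ choose a basis of $V_g\cap\ker\varepsilon$ compatible with the coradical filtration. Let $S$ be the union of these bases and $G(V)$. Let $d(b)$ be the filtration degree of $b\in S$, so that $d(b)=0$ exactly for $b\in G(V)$. If $b\in S\cap V_g$ and $b\ne g$, then $\Delta b-b\otimes g-g\otimes b$ is a linear combination of tensors $b'\otimes b''$ with $b',b''\in S$ and $d(b'),d(b'')<d(b)$ (see \cite[Lemma 5.3.2]{M}).

We want $N$ to satisfy $b_nc=0$ in $V$ for $n\ge N(b,c)$, and
\begin{align}\label{super}
N(b,c)\ge N(b',c')+N(b'',c'')
\end{align}
whenever $b'\otimes b''$ occurs in $\Delta b$ and $c'\otimes c''$ occurs in $\Delta c$. We define $N(b,c)$ by induction on $d(b)+d(c)$. On $G(V)\times G(V)$ the value $0$ works, by Theorem \ref{HLX}. In general, if one of the pairs $(b',c')$, $(b'',c'')$ equals $(b,c)$, then the other lies in $G(V)\times G(V)$ and (\ref{super}) holds automatically. In the finitely many other cases both pairs have smaller total degree. So we can take for $N(b,c)$ the least element of $2\N$ meeting the requirements. The function $N$ is symmetric by skew-symmetry and induction.

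Let $j:V\to F$ be the linear map that is the identity on $S$. In a tensor product of vertex algebras, pole orders add. So by (\ref{super}), the assignment $b\mapsto(j\otimes j)\Delta b$ extends to a vertex algebra morphism $F\to F\otimes F$. Since $N\ge0$, the assignment $b\mapsto\varepsilon(b)$ extends to a morphism $F\to\C$. The identity of $S$ extends to a surjective morphism $F\to V$.

The axioms of a cocommutative coalgebra for $F$, and the compatibility of $F\to V$ with $\Delta$ and $\varepsilon$, are equalities of vertex algebra morphisms. They hold on $S$, hence on $F$. This proves (1).

The map $j$ is a coalgebra morphism, so $j(V_g)\subset F_{j(g)}$. Let $M\subset G(F)$ be the submonoid generated by $j(G(V))$. By Proposition \ref{grading}, $\bigoplus_{h\in M}F_h$ is a vertex subalgebra. It contains $S$, so it equals $F$, and $G(F)=M$.
\end{proof}

Here is the structure theorem with no hypothesis on $G(V)$.

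\begin{theo}\label{subquotient}
A vertex bialgebra $V$ is cocommutative if and only if it is a quotient of a vertex subbialgebra of $\V(C,L,\phi)$ for some integrable triple in which $L$ is a group. One may take $C$ to be the vertex Lie algebra underlying $V_\Lambda$ for an even lattice $\Lambda$ (possibly degenerate and of infinite rank), $L$ to be an isotropic sublattice of $\Lambda$, and $\phi(\lambda)=(v_{-\lambda})_{-1}\D v_\lambda$.
\end{theo}

\begin{proof}
Cocommutativity passes to subquotients. Conversely, let $V$ be cocommutative, and take $S$, $N$ and $F$ from Lemma \ref{cover}. Let $f:F\to V_\Lambda$ be the embedding of Theorem \ref{Roitman}. The sublattice $L$ spanned by $G(V)\subset S$ is isotropic, because $N$ vanishes on $G(V)\times G(V)$.

By (\ref{lattice}), the vectors $v_\lambda$ with $\lambda\in L$ generate a commutative vertex subalgebra $A$ of $V_\Lambda$, and $\lambda\mapsto v_\lambda$ identifies $L$ with a subgroup of $A^\times$. By Lemma \ref{cover}(2), $f(G(F))\subset L$. Proposition \ref{lifting} now gives an injective vertex bialgebra morphism $F\to\V(V_\Lambda,L,\phi)$, and $V$ is a quotient of $F$.
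\end{proof}

Neither operation can be omitted from this theorem. A quotient of a cocommutative vertex Hopf algebra is again one, and a vertex subbialgebra of one has a cancellative monoid of group-like elements. So a noncancellative abelian monoid algebra with $\D=0$ is of neither kind.

We end by showing that Theorem \ref{equivalence} itself does not extend to monoids. Let $U$ be a vertex bialgebra. By a \emph{differential $U$-module coalgebra} we mean a coalgebra $M$ with a $U$-module structure $Y_M$ and an operator $D$ such that $[D,Y_M(u,x)]=\frac d{dx}Y_M(u,x)$ and
\begin{align*}
\Delta Y_M(u,x)&=\sum\big(Y_M(u_{(1)},x)\otimes Y_M(u_{(2)},x)\big)\Delta,&\varepsilon Y_M(u,x)&=\varepsilon(u)\varepsilon,\\
\Delta D&=(D\otimes1+1\otimes D)\Delta,&\varepsilon D&=0.
\end{align*}
By Proposition \ref{grading}, each component $V_g$ of a vertex bialgebra is a connected differential $V_\one$-module coalgebra. For invertible $g$ it is the twist (\ref{YT}) of $V_\one$. For noninvertible $g$ there is no further restriction:

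\begin{prop}\label{realization}
Let $C$ be a vertex Lie algebra and $M$ a connected cocommutative differential $\V_C$-module coalgebra, with group-like element $g$. There is a cocommutative vertex bialgebra $V$ with $V_\one=\V_C$, $V_g=M$ and $G(V)=\{g^n\mid n\in\N\}\simeq\N$.
\end{prop}

\begin{proof}
Put $U=\V_C$. By \cite[Section 4.8]{LL}, the actions of $U$ on itself and on $M$ extend to a vertex algebra structure on $U\oplus M$ with
$$Y(w,x)u=e^{xD}Y_M(u,-x)w,\qquad Y(w,x)w'=0\qquad(u\in U,\ w,w'\in M).$$
Regard $\C[t]$ as a commutative vertex algebra with $\D=0$. In the direct product $(U\oplus M)\times\C[t]$ consider
$$V(0)=\{(u,\varepsilon(u))\mid u\in U\},\qquad V(1)=\{(w,\varepsilon(w)t)\mid w\in M\},$$
and $V(n)=\C g^n$ with $g^n=(0,t^n)$ for $n\ge2$. Their direct sum $V$ is an $\N$-graded vertex subalgebra. Give $V(0)\simeq U$ and $V(1)\simeq M$ their coalgebra structures, and let each $g^n$ be group-like.

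Let $v\in V(m)$ and $v'\in V(n)$. If $m+n\ge2$, then $Y(v,x)v'=\varepsilon(v)\varepsilon(v')g^{m+n}$, and $\Delta$ and $\varepsilon$ respect this product. If $m+n\le1$, they respect the product by the hypotheses on $U$ and $M$. So $V$ is a vertex bialgebra, with components $V(n)$.
\end{proof}

For $C=0$ and $D=0$, the coalgebra $M$ is arbitrary, and it is recovered from $V$ as the component at the generator of $G(V)$. A classification of these $V$ would thus include that of all finite-dimensional commutative local algebras. The last example shows that it is also not enough to assume that all components are isomorphic as coalgebras.

\begin{exa}\label{counter}
Let $\mathfrak g$ have basis $h,y$ with $[h,y]=y$, and let $C={\rm Cur}\,\mathfrak g$. Put $U=\V(C,\N,\phi)$ with $\phi(1)=h$, and $s=\one\otimes e^1\in U$. An element $c\in C$ acts on $\V_C\otimes e^n$ by $Y(R(nh,-x)c,x)$, and $R(nh,-x)$ is an automorphism of $C[x,x^{-1}]$. Hence $U$ is generated by $h,y,s$. From (\ref{product}),
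$$Y(h,x)s=(e^{x\D}h)\otimes e^1,\qquad Y(y,x)s=-x(e^{x\D}y)\otimes e^1.$$
Let $a=\D^2y$, so that $a_n=n(n-1)y_{n-2}$. For $n\ge0$ we have $a_ny=a_ns=0$ and $a_nh=-2\delta_{n,2}y$. By Lemma \ref{generators}, $a$ is integrable in $U$, and $R(a,x)h=h+x^{-2}y$.

Form $W=U\otimes_\psi\C[\N]$ with $\psi(1)=a$, and put $g=s\otimes e^1$ and $V=\bigoplus_{n\ge0}W_{g^n}$. This is a cocommutative vertex bialgebra with $P(V)=C$ and $G(V)\simeq\N$, and $V\simeq\V_C\otimes\C[\N]$ as a coalgebra. Identify $V_g$ with $\V_C$. Then
$$Y(h,x)g=e^{x\D}(h-x^{-1}y),\qquad Y(y,x)g=-xe^{x\D}y,\qquad g_{-2}\one=h-2\D y,$$
where $\D$ is the operator of $\V_C$ and the last equality comes from (\ref{newD}).

Let $c=p(\D)h+q(\D)y\in C$. The singular part of $Y(c,x)g$ is $-p(d/dx)x^{-1}y$, which vanishes only if $p=0$. In that case $c_{-1}g\in\C[\D]y$, so $c_{-1}g\ne g_{-2}\one$. No primitive element therefore satisfies (\ref{logder}), and $V$ is not isomorphic to $\V(C',L',\phi')$ for any integrable triple.
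\end{exa}

\end{document}
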